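\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\bf\Large A Short Proof of the Functional Central Limit Theorem\\ for Marked Hawkes Point Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horst and Xu showed that the fluctuations of a subcritical marked Hawkes point measure with immigration converge to a Gaussian white noise plus a correlated Brownian motion times the mark distribution. We give a short proof that treats the point measure, its cumulative intensity and its shot noise processes at once. Each of them is uniformly close to a compound Poisson process. The error is dominated by a mixture of infinite-server queues, and we control these by applying Doob's inequality to their arrivals and to their departures. Second moments suffice, and neither stochastic calculus nor a tightness criterion is needed.
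\end{abstract}

\section{Introduction}

Fix a Lusin space $\U$ of marks, two Borel probability measures $\nu_H,\nu_I$ on it, and a measurable \emph{kernel} $\phi:\R_+\times\U\to[0,\infty)$. Immigrants arrive at the points $(\sigma_k,\eta_k)$ of a Poisson random measure $N_I$ on $(0,\infty)\times\U$ with intensity $\lambda_I\,dt\,\nu_I(du)$. The influence of the past is given by a nonnegative, locally integrable random function $\mu_0$. A point measure $N_H=\sum_k\delta_{(\tau_k,\xi_k)}$ is a \emph{marked Hawkes point measure with homogeneous immigration} if, conditionally on $(\mu_0,N_I)$, its intensity with respect to its own history is $Z(t)\,dt\,\nu_H(du)$, where
\begin{equation}\label{Z}
Z(t)=\mu_0(t)+\sum_{\sigma_k<t}\phi(t-\sigma_k,\eta_k)+\sum_{\tau_k<t}\phi(t-\tau_k,\xi_k).
\end{equation}
To a \emph{shape function} $\psi:\R_+\times\U\to\R$ we associate the \emph{shot noise process}
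\begin{equation}\label{S}
S^\psi(t):=\sum_{\sigma_k\le t}\psi(t-\sigma_k,\eta_k)+\sum_{\tau_k\le t}\psi(t-\tau_k,\xi_k).
\end{equation}

The main result of Horst and Xu \cite[Theorem~3.11]{HX} is a functional central limit theorem (CLT) for $N_H$. From it they derive one for $S^\psi$ \cite[Theorem~3.13]{HX}.\footnote{All statement numbers, and all our comments on \cite{HX}, refer to the arXiv version of 2019.} Their proof represents $Z$ by stochastic Volterra integrals and approximates the integrated version by martingales. The hard step is the tightness of the error. It requires moments of $Z$ of order greater than two, and bounds on sixteen mixed moments of eight stochastic integrals. The shot noise needs a further error analysis.

The difficulty is that the time profile of the kernel depends on the mark. For finitely many types, Bacry et al.\ \cite{BDHM} obtain a functional CLT by writing the centered counts as a deterministic convolution of a martingale. Bielecki et al.\ \cite{BJNS} carry this method to general marks and obtain a law of large numbers, but leave uniformity in time open. Cheng and Wang \cite{CW} treat nonlinear processes with finitely many types by martingale projections. Massat \cite{Ma} treats nonlinear marked processes with product kernels, centered by their compensators.

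The work closest to ours uses the cluster representation of Hawkes and Oakes \cite{HO}. Basrak, Wintenberger and \v{Z}ugec \cite{BWZ} write a sum over the points of a marked Hawkes process as a sum over complete clusters minus a residue. They obtain a one-dimensional CLT by showing that the residue is small at a fixed time. Gao and Wang \cite{GW} prove a maximal inequality, and a functional CLT under second moments, for Poisson cluster processes. We know their paper only through its abstract, and we claim no priority for using clusters or maximal inequalities in this problem.

In this paper we take the decomposition of \cite{BWZ} and show, in one short lemma, that the residue is small \emph{uniformly in time}. The unfinished part of a cluster is bounded by a nonincreasing function of its age. Such a function is an average of rectangles of equal height, a device familiar from empirical process theory \cite[Section~2.6]{VW}. A Poisson shot noise of rectangles is a weighted infinite-server queue, that is, arrivals minus departures. The departures of such a queue are again Poisson \cite{Mi}, so Doob's inequality applies to both terms. The only limit theorem we then need is Donsker's theorem for compound Poisson processes.

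Our assumptions on the kernel are weaker than those of \cite{HX}. Two other hypotheses of \cite{HX}, one on $\mu_0$ and one on $\psi$, are printed in a weaker form than the proofs there use, and in the printed form they are insufficient. We assume less than those proofs use. Our condition on $\mu_0$ is also necessary, so we obtain \cite[Theorem~3.11]{HX} in every case in which its conclusion is true.

Section~2 gives the cluster representation and the moments of a cluster. Section~3 derives the limit theorems from an approximation result, which is proved in Section~4. Section~5 treats the measure-valued formulation and the two hypotheses just mentioned.

\medskip
\textbf{Notation.} We write $\nu(f)=\int f\,d\nu$ and use $*$ for convolution on $\R_+$. For $i\in\{H,I\}$ let $N_{i,t}(f):=\int_{(0,t]\times\U}f(u)N_i(ds,du)$ and $\phi_i(t):=\nu_i(\phi(t,\cdot))$. Put $m(u):=\int_0^\infty\phi(t,u)dt$. Throughout, $\nu_I(m)<\infty$ and the stability condition $\rho:=\nu_H(m)<1$ holds. Define
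\[
r(u):=\frac{m(u)}{1-\rho},\qquad \lambda_H:=\lambda_I\nu_I(r),\qquad \pi:=\lambda_I\nu_I+\lambda_H\nu_H,\qquad \hat f:=f+\nu_H(f)\,r .
\]
In the notation of \cite{HX}, $r(u)=\|R(u)\|_{L^1}$ and $\lambda_H=\lambda_I\|R_I\|_{L^1}$. By attaching the label $H$ or $I$ to every mark, we may assume that $\nu_H$ and $\nu_I$ are carried by disjoint sets $\U_H$ and $\U_I$. The symbols $o$ and $o_\PP$ refer to $T\to\infty$, the latter to convergence in probability.

\section{Cluster representation}

Consider a population in which an individual born at time $b$ with mark $u$ has children at the points of its own independent Poisson random measure with intensity $\one_{\{t>b\}}\phi(t-b,u)\,dt\,\nu_H(du)$. A \emph{cluster} consists of one founder and all its descendants. Under $\E_i$, $i\in\{H,I\}$, let $(b_v,u_v)_v$ list the birth times and marks in a cluster whose founder is born at time $0$ with a mark of law $\nu_i$.

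By induction, generation $n+1$ has mean measure $(\phi_i*\phi_H^{*n})(b)\,db\,\nu_H(du)$, where $\phi_i*\phi_H^{*0}=\phi_i$. Hence, for measurable $h\ge0$,
\begin{equation}\label{mean}
\E_i\Big[\sum_vh(b_v,u_v)\Big]=\nu_i(h(0,\cdot))+\int_0^\infty R_i(b)\,\nu_H(h(b,\cdot))\,db,
\qquad R_i:=\sum_{n\ge0}\phi_i*\phi_H^{*n}.
\end{equation}
Since $\int_0^\infty R_i(b)db=\nu_i(r)<\infty$, clusters are a.s.\ finite. The following representation is due to Hawkes and Oakes \cite{HO}; see \cite{MR} for marked processes.

\begin{proposition}\label{cluster}
Given $(\mu_0,N_I)$, found independent clusters at the points of $N_I$ and at the points of a Poisson random measure with intensity $\mu_0(t)\,dt\,\nu_H(du)$. The individuals other than the points of $N_I$ form a point measure with the same conditional law as $N_H$.
\end{proposition}

\begin{proof}
Condition on $(\mu_0,N_I)$ and reveal these individuals $(\tau_k,\xi_k)$ in order of birth, with $\tau_0:=0$. Consider the Poisson measures attached to $\mu_0$, to the immigrants and to the first $n$ individuals. By the strong Markov property, given the history up to $\tau_n$, their restrictions to $(\tau_n,\infty)$ are independent and Poisson. Their superposition has intensity $Z_n(t)\,dt\,\nu_H(du)$, where $Z_n$ is \eqref{Z} with the last sum restricted to $k\le n$. Its first point is $(\tau_{n+1},\xi_{n+1})$. These are the successive conditional laws prescribed by the intensity \eqref{Z}, and they determine the law of the point measure; see \cite{Ja}.
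\end{proof}

From now on $N_H$ is realized in this way. For a function $f$ on $\U$, let $Y(f):=\sum_vf(u_v)$ be its total over a cluster. The usual conditioning on the first generation (cf.\ \cite[Section~5]{BWZ}) gives the moments of $Y(f)$. They will be the drift and the variance in the limit theorems.

\begin{lemma}\label{moments}
If $f,m\in L^2(\nu_H+\nu_I)$, then $\E_I[Y(f)^2]<\infty$ and
\[
\lambda_I\E_I[Y(f)]=\pi(f),\qquad \lambda_I\E_I[Y(f)^2]=\pi(\hat f^{\,2}).
\]
\end{lemma}

\begin{proof}
Write $Y=Y(f)$. By \eqref{mean}, $\E_i[Y]=\nu_i(f)+\nu_i(r)\nu_H(f)$. This gives the first identity, and also $\E_H[Y]=\nu_H(f)/(1-\rho)$. Given the founder's mark $u$, the variable $Y-f(u)$ is a sum of a Poisson$(m(u))$ number of independent copies of $Y$ under $\E_H$. So $Y$ has conditional mean $\hat f(u)$ and conditional variance $m(u)\E_H[Y^2]$, and
\begin{equation}\label{rec}
\E_i[Y^2]=\nu_i(\hat f^{\,2})+\nu_i(m)\,\E_H[Y^2],\qquad i\in\{H,I\}.
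\end{equation}
To check that $\E_H[Y^2]$ is finite we may take $f\ge0$. For the total $Y^{(n)}$ over generations $0,\dots,n$, with $Y^{(-1)}=0$, the same computation gives $\E_H[(Y^{(n)})^2]\le\nu_H(\hat f^{\,2})+\rho\,\E_H[(Y^{(n-1)})^2]$. These moments are therefore bounded in $n$, and monotone convergence applies. Now \eqref{rec} with $i=H$ yields $\E_H[Y^2]=\nu_H(\hat f^{\,2})/(1-\rho)$, and \eqref{rec} with $i=I$ yields the second identity.
\end{proof}

\section{Main results}

Let $W_H$ and $W_I$ be independent Gaussian white noises on $(0,\infty)\times\U$ with intensities $\lambda_H\,dt\,\nu_H(du)$ and $\lambda_I\,dt\,\nu_I(du)$. Their sum $W$ has intensity $dt\,\pi(du)$. As in \cite{HX}, we write
\[
\sigma_ZB_Z(t):=W_{H,t}(r)+W_{I,t}(r),\qquad
\sigma_Z^2=\pi(r^2)=\frac{\lambda_H\nu_H(m^2)+\lambda_I\nu_I(m^2)}{(1-\rho)^2},
\]
where $B_Z$ is a standard Brownian motion.

\subsection{Point measures}

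\begin{condition}\label{C1}
For $i\in\{H,I\}$,
\begin{equation}\label{Cphi}
\nu_i(m^2)<\infty\qquad\text{and}\qquad a_i(T):=\int_0^\infty(t\wedge T)\,\phi_i(t)\,dt=o(\sqrt T).
\end{equation}
Moreover,
\begin{equation}\label{Cmu}
\int_0^T\mu_0(t)\,dt=o_\PP(\sqrt T).
\end{equation}
\end{condition}

Condition~3.2 of \cite{HX} requires, among other things, that $\nu_i(m^{2\alpha})$ and $\int_0^\infty t^{\theta_0}\phi_i(t)dt$ be finite for some $\alpha>1$ and $\theta_0>\frac{\alpha}{2\alpha-2}>\frac12$. This implies \eqref{Cphi} by dominated convergence, because $(t\wedge T)/\sqrt T\le\sqrt t$. Without marks, the threshold $o(\sqrt T)$ is known to be sharp \cite{HX2,CW}. The proofs in \cite{HX} use that $\mu_0$ is integrable, which implies \eqref{Cmu}; see also Remark~\ref{Rmu}.

\begin{theorem}\label{main}
Assume Condition~\ref{C1}. For $f\in L^2(\nu_H)$ and $f'\in L^2(\nu_I)$, as $T\to\infty$,
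\begin{align}
T^{-1/2}\big(N_{H,Tt}(f)-\lambda_H\nu_H(f)\,Tt\big)&\to W_{H,t}(f)+\sigma_ZB_Z(t)\,\nu_H(f),\label{limH}\\
T^{-1/2}\big(N_{I,Tt}(f')-\lambda_I\nu_I(f')\,Tt\big)&\to W_{I,t}(f'),\label{limI}\\
T^{-1/2}\Big(\int_0^{Tt}Z(s)ds-\lambda_HTt\Big)&\to\sigma_ZB_Z(t).\label{limZ}
\end{align}
Any $d$ of these processes converge jointly, weakly in $\mathbb D([0,\infty),\R^d)$.
\end{theorem}

The three limits are those of Theorem~3.11, Lemma~3.8 and Proposition~3.10 of \cite{HX}. Subtracting $\nu_H(f)$ times \eqref{limZ} from \eqref{limH} gives Proposition~3.9 there. Infinitely many test functions are treated in Section~\ref{measure}. We deduce Theorem~\ref{main} from the corresponding result for shot noise.

\subsection{Shot noise processes}

Shape functions are taken to be measurable and c\`adl\`ag in $t$, with a finite limit $\psi(\infty,u)$. We put $\psi(t,u):=0$ for $t<0$ and define
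\[
\psi^*(u):=\sup_{t\ge0}|\psi(t,u)|,\qquad g(t,u):=\sup_{s\ge t}|\psi(\infty,u)-\psi(s,u)|,\quad t\in\R .
\]
The function $g(\cdot,u)$ is nonincreasing, right-continuous and bounded by $2\psi^*(u)$.

\begin{condition}\label{C2}
For $i\in\{H,I\}$, we have $\psi^*\in L^2(\nu_i)$ and $\int_0^T\nu_i(g(t,\cdot))\,dt=o(\sqrt T)$.
\end{condition}

In \cite{HX} it is assumed that $\nu_i(g(t,\cdot))=O(t^{-\theta_1})$ with $\theta_1>1$, and the proof uses $\psi^*\in L^{2\alpha}(\nu_i)$; see Remark~\ref{Rpsi}. Together these imply Condition~\ref{C2}.

Let $Y_k(f)$ be the total of $f$ over the cluster of the $k$-th immigrant. Counting each of these clusters in full at the moment it is founded gives the compound Poisson process
\[
C_t(f):=\sum_{\sigma_k\le t}Y_k(f).
\]
The next proposition is proved in Section~\ref{proofs}.

\begin{proposition}\label{approx}
Under Conditions~\ref{C1} and~\ref{C2}, with $f:=\psi(\infty,\cdot)$,
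\[
\sup_{t\le T}|S^\psi(t)-C_t(f)|=o_\PP(\sqrt T).
\]
\end{proposition}

\begin{theorem}\label{shot}
Under Conditions~\ref{C1} and~\ref{C2}, with $f:=\psi(\infty,\cdot)$, as $T\to\infty$,
\[
T^{-1/2}\big(S^\psi(Tt)-\pi(f)\,Tt\big)\to W_t(\hat f)=W_{I,t}(f)+W_{H,t}(f)+\sigma_ZB_Z(t)\,\nu_H(f).
\]
For any $d$ shape functions the processes converge jointly, weakly in $\mathbb D([0,\infty),\R^d)$.
\end{theorem}

\begin{proof}
We use Donsker's theorem in the following form, which is the ordinary CLT combined with \cite[Corollary~VII.3.6]{JS}. If $C$ is an $\R^d$-valued compound Poisson process with rate $\lambda$ and square-integrable jump $Y$, then $T^{-1/2}(C_{Tt}-\lambda\E[Y]Tt)$ converges weakly in $\mathbb D([0,\infty),\R^d)$ to a Brownian motion with covariance matrix $\lambda\E[YY^\top]$.

Apply this to $(C(f_1),\dots,C(f_d))$. By Lemma~\ref{moments} and polarization, the drifts are $\pi(f_j)$ and the covariances are $\pi(\hat f_j\hat f_l)$. So the limit is $(W_t(\hat f_j))_{j\le d}$. Proposition~\ref{approx} transfers the convergence to the shot noise processes.
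\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The shapes $f\one_{\U_H}$ and $f'\one_{\U_I}$, constant in $t\ge0$, satisfy Condition~\ref{C2} and give \eqref{limH} and \eqref{limI}. For \eqref{limZ}, integrate \eqref{Z}:
\[
\int_0^tZ(s)ds=\int_0^t\mu_0(s)ds+S^\Phi(t),\qquad \Phi(t,u):=\int_0^t\phi(s,u)ds.
\]
The first term is negligible by \eqref{Cmu}. The shape $\Phi$ has $\Phi^*=\Phi(\infty,\cdot)=m$ and $\int_0^T\nu_i(g(t,\cdot))dt=a_i(T)$, so for it Condition~\ref{C2} is exactly \eqref{Cphi}. Finally, $\pi(m)=\lambda_H$ and $\hat m=r$.
\end{proof}

The shapes $\psi\one_{\U_I}$ and $\psi\one_{\U_H}$ give the two limits in \cite[Theorem~3.13]{HX}. The functional laws of large numbers follow on dividing by $\sqrt T$.

\subsection{An example}

Take a marked Hawkes process with constant exogenous intensity $\lambda$ and mark law $\nu$. By Proposition~\ref{cluster}, its clusters are founded by a Poisson random measure with intensity $\lambda\,dt\,\nu(du)$. It therefore has the law of $N_I+N_H$, with the labels removed, for $\mu_0=0$, $\lambda_I=\lambda$ and $\nu_I=\nu_H=\nu$. Theorem~\ref{shot} with $\psi\equiv1$ gives a functional CLT for the number of events, with drift $\lambda/(1-\rho)$ and variance
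\[
\frac{\lambda}{1-\rho}\,\nu\big((1+r)^2\big)=\frac{\lambda\,(1+\operatorname{Var}_\nu m)}{(1-\rho)^3}.
\]
This is the variance in the CLT of Karabash and Zhu \cite{KZ}.

\section{Proofs of the auxiliary results}\label{proofs}

\subsection{Poisson shot noise with nonincreasing shots}

Let $G,G_1,G_2,\dots$ be i.i.d.\ nonnegative, nonincreasing, right-continuous random functions on $\R_+$, independent of the Poisson times $(\sigma_k)$. Put
\[
Q_G(t):=\sum_{\sigma_k\le t}G_k(t-\sigma_k).
\]

\begin{lemma}\label{key}
Suppose that $\E[G(0)^2]<\infty$. Then
\begin{equation}\label{max}
\E\Big[\sup_{t\le T}Q_G(t)\Big]\le\lambda_I\int_0^T\E[G(t)]\,dt+4\sqrt{\lambda_IT\,\E[G(0)^2]}.
\end{equation}
If also $\int_0^T\E[G(t)]dt=o(\sqrt T)$, then $\E[\sup_{t\le T}Q_G(t)]=o(\sqrt T)$.
\end{lemma}

\begin{proof}
\emph{Step 1: rectangles.} Suppose that $G_k(t)=w_k\one_{\{t<\zeta_k\}}$ with i.i.d.\ pairs $(w_k,\zeta_k)$, where $w_k=G_k(0)$ and $\zeta_k\in[0,\infty]$. Then $Q_G=X^{\rm in}-X^{\rm out}$, where
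\[
X^{\rm in}(t):=\sum_kw_k\one_{\{\sigma_k\le t\}},\qquad X^{\rm out}(t):=\sum_kw_k\one_{\{\sigma_k+\zeta_k\le t\}}.
\]
Let $X$ be either of these processes. The points $(\sigma_k,w_k,\zeta_k)$ form a Poisson random measure, and the increments of $X$ over disjoint time intervals are sums over disjoint regions of its state space. So $X$ has independent increments, and $X-\E[X]$ is a martingale in its own filtration. Its variance at time $T$ is at most $\lambda_IT\,\E[w_1^2]$. Doob's $L^2$ inequality gives
\[
\E\Big[\sup_{t\le T}\big|X(t)-\E[X(t)]\big|\Big]\le2\sqrt{\lambda_IT\,\E[w_1^2]}.
\]
Since $\E[Q_G(t)]=\lambda_I\int_0^t\E[G(s)]ds$, this proves \eqref{max} for rectangles.

\emph{Step 2: averaging.} For general $G$ and $x\in(0,1)$, let $G^x(t):=G(0)\one_{\{G(t)>xG(0)\}}$. This is a rectangle of height $G(0)$, and $G=\int_0^1G^x\,dx$. Hence
\[
\sup_{t\le T}Q_G(t)\le\int_0^1\sup_{t\le T}Q_{G^x}(t)\,dx .
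\]
Applying Step~1 to each $G^x$ and integrating over $x$ proves \eqref{max}.

\emph{Step 3: splitting at a fixed age.} For fixed $L>0$ we have
\[
G(t)\le G(0)\one_{\{t<L\}}+G(t)\wedge G(L).
\]
On $[0,T]$, the first term contributes at most $2\max_{j\le\lceil T/L\rceil}V_j$ to $Q_G$, where $V_j$ is the sum of $G_k(0)$ over $\sigma_k\in((j-1)L,jL]$. The $V_j$ are i.i.d.\ and square integrable, and
\[
\E\Big[\max_{j\le n}V_j^2\Big]\le K^2+n\,\E\big[V_1^2\one_{\{V_1>K\}}\big]\quad\text{for every }K>0.
\]
So $\E[\max_{j\le n}V_j]/\sqrt n\to0$. Applying \eqref{max} to the second term, we obtain
\[
\limsup_{T\to\infty}T^{-1/2}\,\E\Big[\sup_{t\le T}Q_G(t)\Big]\le4\sqrt{\lambda_I\E[G(L)^2]}.
\]
As $T\,\E[G(\infty)]\le\int_0^T\E[G(t)]dt=o(\sqrt T)$, we have $G(\infty)=0$ a.s. By dominated convergence, the right side tends to $0$ as $L\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{approx}}

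For a cluster $(b_v,u_v)_v$, with times measured from the birth of its founder, let
\[
G(t):=\sum_vg(t-b_v,u_v),\qquad t\ge0,
\]
and let $G_k$ be this function for the cluster of the $k$-th immigrant. If $\sigma_k\le t$, a member $v$ of that cluster contributes $\psi(t-\sigma_k-b_v,u_v)$ to $S^\psi(t)$ and $f(u_v)$ to $C_t(f)$. If $\sigma_k>t$, it contributes to neither. Therefore
\begin{equation}\label{dom}
\sup_{t\le T}|S^\psi(t)-C_t(f)|\le\sup_{t\le T}Q_G(t)+U_T,
\end{equation}
where $U_T$ is the total of $\psi^*$ over the clusters founded by $\mu_0$ during $[0,T]$. By \eqref{mean},
\[
\E[U_T\mid\mu_0]=\frac{\nu_H(\psi^*)}{1-\rho}\int_0^T\mu_0(t)dt .
\]
So $U_T=o_\PP(\sqrt T)$, by \eqref{Cmu} and the conditional Markov inequality.

It remains to check the hypotheses of Lemma~\ref{key}. The function $G$ is nonincreasing and right-continuous, and $G(0)\le2Y(\psi^*)$ is square integrable by Lemma~\ref{moments}. Splitting the integral at $t=b$ gives
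\[
\int_0^Tg(t-b,u)dt\le2\psi^*(u)\,(b\wedge T)+\int_0^Tg(t,u)dt .
\]
Summing over the cluster and using \eqref{mean},
\[
\int_0^T\E_I[G(t)]dt\le2\nu_H(\psi^*)\int_0^\infty(b\wedge T)R_I(b)\,db+\int_0^T\big[\nu_I(g(t,\cdot))+\nu_I(r)\nu_H(g(t,\cdot))\big]dt .
\]
The last integral is $o(\sqrt T)$ by Condition~\ref{C2}. Since $b\mapsto b\wedge T$ is subadditive, the series for $R_I$ gives
\[
\int_0^\infty(b\wedge T)R_I(b)\,db\le a_I(T)\sum_{n\ge0}\rho^n+\nu_I(m)\,a_H(T)\sum_{n\ge1}n\rho^{n-1}=o(\sqrt T)
\]
by \eqref{Cphi}; similar bounds control the centering in \cite{HX,CW}. Thus Lemma~\ref{key} applies, and the right side of \eqref{dom} is $o_\PP(\sqrt T)$. This proves Proposition~\ref{approx}, and with it Theorems~\ref{main} and~\ref{shot}.\qed

\section{The mode of convergence and the hypotheses}

\subsection{Measure-valued convergence}\label{measure}

In \cite{HX} the limit \eqref{limH} is proved for bounded test functions. It is stated as weak convergence in $\mathbb D([0,\infty),\mathcal S(\U))$, where $\mathcal S(\U)$ is the space of finite signed measures with the weak topology. White noise usually does not take values in $\mathcal S(\U)$, so in general that statement has to be read through test functions, as in Theorem~\ref{main}. The next result gives convergence in norm for every mark space. It also gives the literal statement whenever the limit is measure-valued.

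\begin{proposition}\label{lp}
Assume Condition~\ref{C1}. Let $p\in\{1,2\}$ and $\sum_{j\ge1}\nu_H(f_j^2)^{p/2}<\infty$. Then \eqref{limH} holds for the whole sequence $(f_j)$, weakly in $\mathbb D([0,\infty),\ell^p)$.
\end{proposition}

\begin{proof}
Set $f_j=0$ outside $\U_H$. By Minkowski's inequality, $F:=(\sum_j|f_j|^p)^{1/p}$ lies in $L^2(\nu_H)$. The $\ell^p$ distance between $(N_{H,t}(f_j))_j$ and $(C_t(f_j))_j$ is at most the total of $F$ over the individuals counted by only one of them. For $t\le T$ this total is bounded by the right side of \eqref{dom} for the constant shape $F$, which is $o_\PP(\sqrt T)$.

By Doob's inequality and Lemma~\ref{moments}, there is a constant $c$, independent of $j$ and $T$, with
\[
\E\Big[\sup_{t\le T}|C_t(f_j)-\pi(f_j)t|^p\Big]\le\big(4T\pi(\hat f_j^{\,2})\big)^{p/2}\le\big(cT\nu_H(f_j^2)\big)^{p/2}.
\]
The same bound holds for $W_t(\hat f_j)$. After normalization, the coordinates $j>n$ are thus negligible on bounded time intervals as $n\to\infty$, uniformly in $T$. The first $n$ coordinates converge by the proof of Theorem~\ref{shot}. The standard approximation theorem for weak convergence \cite[Theorem~3.2]{Bi} finishes the proof.
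\end{proof}

For example, take $p=2$ and $f_j=2^{-j}h_j$ with $|h_j|\le1$. We get convergence in the Hilbert space obtained by completing $\mathcal S(\U)$ under $\|\gamma\|^2=\sum_j4^{-j}\gamma(h_j)^2$.

Now suppose that $\lambda_H>0$ and that the limit in \eqref{limH} has an $\mathcal S(\U)$-valued version. Then $\sum_j|W_{H,1}(A_j)|<\infty$ a.s.\ for any disjoint Borel sets $A_j$. The variables $W_{H,1}(A_j)$ are independent and Gaussian, so $\sum_j\nu_H(A_j)^{1/2}<\infty$. A nonzero diffuse part of $\nu_H$ could be cut into sets with masses proportional to $j^{-2}$, which would contradict this. Hence $\nu_H$ is carried by atoms $z_j$ with $\sum_j\nu_H(\{z_j\})^{1/2}<\infty$. Proposition~\ref{lp} with $p=1$ and $f_j=\one_{\{z_j\}}$ then gives convergence in $\mathbb D([0,\infty),\mathcal S(\U))$, even for the total variation norm. If $\lambda_H=0$ the same conclusion is immediate, since the limit vanishes and $N_{H,T}(1)=o_\PP(\sqrt T)$.

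\subsection{The hypotheses on $\mu_0$ and $\psi$}

\begin{remark}\label{Rmu}
Given \eqref{Cphi}, assumption \eqref{Cmu} is necessary for \eqref{limH}. Write
\[
T^{-1/2}\big(N_{H,T}(1)-\lambda_HT\big)=X_T+X_T',
\]
where $X'_T\ge0$ is the contribution of the clusters founded by $\mu_0$. By Theorem~\ref{main} with $\mu_0=0$, the variable $X_T$ converges in law to the limit in \eqref{limH} with $f=1$ and $t=1$. If $X_T+X_T'$ does too, then $\E[\arctan(X_T+X_T')-\arctan X_T]\to0$. Since $(X_T)$ is tight, this forces $X_T'\to0$ in probability. The number of clusters founded by $\mu_0$ during $[0,T]$ is at most $\sqrt T X_T'$, and it is conditionally Poisson with mean $\int_0^T\mu_0(t)dt$. So \eqref{Cmu} holds.

As printed, \cite[Condition~3.2]{HX} asks of $\mu_0$ only that $\sup_t\E[\mu_0(t)^{2\alpha}]$ and $\E[\int_0^\infty\mu_0(t)^{2\alpha}dt]$ be finite. The function $\mu_0(t)=(1+t)^{-1/2}$ satisfies this but violates \eqref{Cmu}. The printed condition must therefore be supplemented, and \eqref{Cmu} is the weakest supplement possible.
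\end{remark}

\begin{remark}\label{Rpsi}
As printed, \cite[Condition~3.6]{HX} bounds $\sup_t\nu_i(|\psi(t,\cdot)|^{2\alpha})$, while \cite[Section~4.3]{HX} uses this bound with the supremum inside the integral. The printed bound does not suffice. Let an immigrant's mark be a pair $(y,x)$ of independent variables, with $x$ uniform on $[0,1]$ and $\PP(y>s)=s^{-3/2}$ for $s\ge1$. Let $\psi=0$ on $\U_H$ and
\[
\psi(t,(y,x)):=y\,\one_{\{x\le t<x+y^{-2\alpha}\}}\quad\text{on }\U_I.
\]
Then $\nu_I(|\psi(t,\cdot)|^{2\alpha})\le1$ and $\nu_I(g(t,\cdot))\le3\cdot\one_{\{t\le2\}}$, so the printed condition holds. The limit would be $0$, because $\psi(\infty,\cdot)=0$. But $\sup_{t\le T}S^\psi(t)\ge\max_{\sigma_k\le T-1}y_k$, which is of order $T^{2/3}$ when $\lambda_I>0$. For nonnegative nondecreasing shapes, such as those in \cite[Section~5]{HX}, the two forms of the bound agree.
\end{remark}

\section{Conclusion}

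The functional CLTs for a marked Hawkes point measure, its cumulative intensity and its shot noise processes all follow from one comparison with a compound Poisson process. Lemma~\ref{moments} identifies the limit and Lemma~\ref{key} controls the error. The argument rests on the Poisson cluster structure, so it does not apply as it stands to nonlinear intensities.

\begin{thebibliography}{99}
\small

\bibitem{BDHM} E.~Bacry, S.~Delattre, M.~Hoffmann and J.-F.~Muzy, \emph{Some limit theorems for Hawkes processes and application to financial statistics}, Stochastic Process. Appl., 123 (2013), pp.~2475--2499.

\bibitem{BWZ} B.~Basrak, O.~Wintenberger and P.~\v{Z}ugec, \emph{On total claim amount for marked Poisson cluster models}, Adv. in Appl. Probab., 51 (2019); arXiv:1903.09387.

\bibitem{BJNS} T.~R.~Bielecki, J.~Jakubowski, M.~Niew\c{e}g{\l}owski and A.~Swishchuk, \emph{Functional laws of large numbers for marked Hawkes processes and compound marked Hawkes processes}, arXiv:2510.24293 (2025).

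\bibitem{Bi} P.~Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{CW} Z.~Cheng and H.~Wang, \emph{Functional central limit theorems for multivariate nonlinear Hawkes processes}, arXiv:2612.27784 (2026).

\bibitem{GW} F.~Gao and Y.~Wang, \emph{Functional central limit theorems and moderate deviations for Poisson cluster processes}, Adv. in Appl. Probab., 52 (2020).

\bibitem{HO} A.~G.~Hawkes and D.~Oakes, \emph{A cluster process representation of a self-exciting process}, J. Appl. Probab., 11 (1974), pp.~493--503.

\bibitem{HX} U.~Horst and W.~Xu, \emph{Functional limit theorems for marked Hawkes point measures}, arXiv:1908.06703 (2019); Stochastic Process. Appl., 134 (2021), pp.~94--131.

\bibitem{HX2} U.~Horst and W.~Xu, \emph{Functional limit theorems for Hawkes processes}, Probab. Theory Related Fields, doi:10.1007/s00440-024-01348-3; arXiv:2401.11495.

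\bibitem{Ja} J.~Jacod, \emph{Multivariate point processes: predictable projection, Radon--Nikodym derivatives, representation of martingales}, Z. Wahrsch. Verw. Gebiete, 31 (1975), pp.~235--253.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{KZ} D.~Karabash and L.~Zhu, \emph{Limit theorems for marked Hawkes processes with application to a risk model}, Stoch. Models, 31 (2015), pp.~433--451.

\bibitem{Ma} B.~Massat, \emph{Limit theorems for non linear (compound marked) Hawkes processes}, arXiv:2601.18236 (2026).

\bibitem{Mi} N.~M.~Mirasol, \emph{The output of an $M/G/\infty$ queuing system is Poisson}, Oper. Res., 11 (1963), pp.~282--284.

\bibitem{MR} J.~M{\o}ller and J.~G.~Rasmussen, \emph{Perfect simulation of Hawkes processes}, Adv. in Appl. Probab., 37 (2005), pp.~629--646.

\bibitem{VW} A.~W.~van der Vaart and J.~A.~Wellner, \emph{Weak Convergence and Empirical Processes}, Springer, 1996.

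\end{thebibliography}
\end{document}
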